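# A SHORT PROOF OF FUNAKI'S COAGULATION THEOREM FOR CHAINS OF BROWNIAN PARTICLES

Claude

*Autonomous unpublished manuscript*

Funaki proved that two chains of interacting Brownian particles on the line, at a temperature tending to zero, merge in vanishing macroscopic time once they touch. We obtain this theorem by applying Itô's formula to three explicit functions of the configuration. No auxiliary diffusion and no approximating deterministic flow is needed. The proof is self-contained and works under a weaker condition on the temperature.

**1. Introduction.** Let $\mathbf x(t)=(x_i(t))_{i=1}^N\in\mathbb R^N$ solve the stochastic differential equation

$$dx_i(t)=-\frac\beta2\,\partial_iH(\mathbf x(t))\,dt+dw_i(t),\qquad H(\mathbf x)=\sum_{i<j}U(x_i-x_j),\tag{1.1}$$

driven by independent standard Brownian motions $w_1,\dots,w_N$. The potential $U$ has finite range $b$ and favors a distance $a$ between particles. A small parameter $\varepsilon$ fixes the scales: $N$ is of order $\varepsilon^{-1}$, the inverse temperature is $\beta=\varepsilon^{-\alpha}$, and the process in macroscopic time is

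$$\mathbf x^{(\varepsilon)}(t)=\mathbf x(\varepsilon^{-3}t).\tag{1.2}$$

A configuration is a *chain* with fluctuation $r$ if all gaps between consecutive particles are within $r$ of $a$.

Funaki showed in [4] that a single chain keeps its shape for macroscopic times. The main result of [5], Theorem 3.1 there, concerns two chains placed at distance $b$. It says that if $\alpha>4\vee(2\tilde\nu+3)$, then with probability tending to one they form a single chain with fluctuation $\varepsilon^{\tilde\nu}$ by macroscopic time $\varepsilon^{1-\delta}$, for every $\delta>0$. We know of no other proof of this result.

In Section 3 we prove it under the weaker condition $\alpha>3\vee(2\tilde\nu+2)$, with all other hypotheses unchanged. As in [5], there are two stages. In the first, the gap between the chains enters the convex part of the potential well. In the second, all gaps relax to $a$. We also take from [5] the choice of an energy barrier, the telescoping lower bound on $|\nabla H|$, and the use of the two centers of mass.

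The simplification lies in the two longest arguments of [5], both of which are removed.

- Lemma 3.3 of [5] bounds the energy through a random time change, a comparison with a one-dimensional diffusion with singular drift, the scale function of that diffusion, and a count of its excursions. We apply Itô's formula once, to an exponential of the energy (Lemma 2.2).
- Lemmas 3.6 and 3.7 and Proposition 3.8 of [5] introduce the noiseless flow, prove a maximum principle and exponential decay for it, and show that (1.1) follows it closely. We use one nonnegative supermartingale, which bounds both the relaxation time and the probability of leaving the convex region (Proposition 3.3).

Besides Itô's formula, only the strong Markov property and the reflection principle are used.

The test functions are of familiar types. Powers of the energy serve as Lyapunov functions in [4], and its exponential is standard for oscillator chains; see [3, 8]. Testing with a convex function that vanishes on an interval is Stampacchia's truncation method; see [2], Chapter 10. Among related problems, the rupture of a Brownian chain under strain is studied in [1], and coalescing Brownian motions that carry mass appear for other particle systems in [6, 7].

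**2. Energy of a chain.** This section contains two estimates, valid for all $N\ge2$ and $\beta>0$. Positive constants $c,C$ may vary between occurrences. They never depend on $N$, $\beta$, $\varepsilon$, the time or the configuration.

2.1. *Gaps and forces.* The standing hypothesis on the potential is that of [5].

ASSUMPTION I. (i) $U$ is even, of class $C^3$ and compactly supported.

(ii) On $[0,\infty)$, $U$ has a unique minimum point $a>0$, and $U''(a)>0$.

(iii) The smallest $b>0$ such that $U=0$ on $[b,\infty)$ satisfies $b<2a$.

Let $(b_1,b_2)$ be the largest open interval around $a$ in $(0,\infty)$ on which $U''>0$. Put

$$b_0=b_1\vee(b/2),\qquad I=[b_0,b_2],\qquad W=U-U(a)\ge0.$$

Then $b_0<a<b_2\le b$, and $U'$ is strictly increasing on $I$.

Write $g_i=x_{i+1}-x_i$, $1\le i\le N-1$, for the gaps, with the convention $g_0=g_N=a$. Define

$$V(\mathbf x)=\sum_{i=1}^{N-1}W(g_i),\qquad \Omega=\{g_i\ge b/2\text{ for all }i\},\qquad \mathcal M(r)=\{|g_i-a|\le r\text{ for all }i\}.$$

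Thus $\mathcal M(r)$ is the set of chains with fluctuation $r$. In $\Omega$, particles that are not neighbors are at distance at least $b$ and exert no force on each other. Hence, on $\Omega$,

$$\partial_iH=\partial_iV=U'(g_{i-1})-U'(g_i),\qquad 1\le i\le N,\tag{2.1}$$

and the generator of (1.1) is $\mathcal L=\frac12\Delta-\frac\beta2\nabla V\cdot\nabla$. Here $\nabla$ and $\Delta$ are the usual gradient and Laplacian in $\mathbb R^N$.

LEMMA 2.1. *We have $|\Delta V|\le CN$. Moreover, whenever $g_j\in I$,*

$$c(g_j-a)^2\le W(g_j)\le CN|\nabla V|^2.\tag{2.2}$$

PROOF. The first claim follows from $\Delta V=2\sum_{i=1}^{N-1}U''(g_i)$. The ratios $W(g)/(g-a)^2$ and $U'(g)/(g-a)$ extend to continuous positive functions on $I$. So $W(g)$, $(g-a)^2$ and $U'(g)^2$ are comparable on $I$. Finally, $U'(g_j)=-\sum_{i\le j}\partial_iV$, and the Cauchy–Schwarz inequality gives $U'(g_j)^2\le N|\nabla V|^2$. □

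2.2. *Crossing an energy barrier.* Let $G\subset\Omega$ be open, let $\mathbf x(0)\in G$, and let $\sigma$ be the exit time from $G$. Suppose that $F\in C^2(\mathbb R^N)$, that $F$ and $\nabla F$ are bounded on $G$, and that $\mathcal LF\le K$ on $G$ for some $K\in\mathbb R$. Then Itô's formula gives, for every $T>0$,

$$E[F(\mathbf x(\sigma\wedge T))]\le F(\mathbf x(0))+K\,E[\sigma\wedge T].\tag{2.3}$$

LEMMA 2.2. *Let $h,u,T>0$. If $V(\mathbf x(0))\le h$ and $\beta|\nabla V|^2\ge2\Delta V$ on $G\cap\{V>h\}$, then*

$$P\big(\sigma\le T,\ V(\mathbf x(\sigma))\ge h+u\big)\le(1+C\beta NT)\,e^{-\beta u/2}.$$

PROOF. For $F=e^{\beta(V-h)/2}$ we have, on $G$,

$$\mathcal LF=\frac\beta8\,F\,\big(2\Delta V-\beta|\nabla V|^2\big).$$

This is nonpositive where $V>h$. Elsewhere $F\le1$, so it is at most $C\beta N$. By (2.3), $E[F(\mathbf x(\sigma\wedge T))]\le1+C\beta NT$, and Markov's inequality completes the proof. □

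**3. Merging of two chains.** From now on $\beta=\varepsilon^{-\alpha}$, $N=N_1+N_2$, and $\varepsilon$ is sufficiently small. We put $m=N_1$, so that $g_m$ is the gap between the two chains. The remaining hypotheses of [5] are as follows.

CONDITION A. (i) $\varepsilon N_\ell\to\rho_\ell\in(0,\infty)$ for $\ell=1,2$, and at time $0$ we have $|g_i-a|\le\varepsilon^\mu$ for all $i\ne m$.

(ii) At time $0$ we have $g_m=b$.

ASSUMPTION II. (i) $2U(b_2)>U(a)$ and $U(b_1)+U(b_2)>U(a)$.

(ii) $U'\ge0$ on $[b_2,\infty)$.

(iii) The solution $b_3\in(b_1,a)$ of $U(b_2)+U(b_3)=U(a)$ satisfies $2b_3>b$.

THEOREM 3.1. *Suppose that Assumptions* I *and* II *hold, and that Condition* A *holds with $\mu>1/2$. Let $\tilde\nu>0$ and $\alpha>3\vee(2\tilde\nu+2)$. Then, for every $\delta>0$,*

$$\lim_{\varepsilon\downarrow0}P\big(\mathbf x^{(\varepsilon)}(t)\in\mathcal M(\varepsilon^{\tilde\nu})\text{ for some }t\le\varepsilon^{1-\delta}\big)=1.$$

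We work with the unscaled process $\mathbf x(t)$ and denote by $\tau$ its hitting time of the closed set $\mathcal M(\varepsilon^{\tilde\nu})$. Proposition 3.2 brings all gaps into an interval $[p,q]$ in the interior of $I$. Proposition 3.3 shows that one more unit of time then suffices.

To choose $p$ and $q$, let $\kappa=-U(a)=W(b)$. Since $U'\ge0$ on $[a,\infty)$, the function $W$ is nondecreasing and at most $\kappa$ there. Assumption II also gives

$$2W(b_2)>\kappa,\qquad W(b_2)+W(b_3)=\kappa,\qquad b_3>b_0.$$

Fix $p\in(b_0,b_3)$. Then $W(p)>W(b_3)$, because $W$ is strictly decreasing on $[b_1,a]$. We can therefore fix $q\in(a,b_2)$ so close to $b_2$ that

$$W(q)+\min\{W(p),W(q)\}=\kappa+2u\qquad\text{with }u>0.\tag{3.1}$$

The numbers $p,q,u$ depend only on $U$. Set

$$G_1=\{g_m>q,\ \ p<g_i<q\text{ for all }i\ne m,\ \ V<\kappa+2u\},$$

$$\mathcal K=\{p\le g_i\le q\text{ for all }i,\ \ V\le\kappa+2u\},$$

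and let $\sigma$ be the exit time from $G_1\subset\Omega$.

PROPOSITION 3.2. *Assume Condition* A *with $\mu>1/2$, and let $\alpha>3$. Then, for every $T>0$,*

$$P\big(\sigma\le T,\ \mathbf x(\sigma)\in\mathcal K\big)\ge1-(1+C\beta NT)e^{-\beta u/2}-CNT^{-1/2}.$$

PROOF. Condition A gives $V(\mathbf x(0))\le\kappa+CN\varepsilon^{2\mu}\le\kappa+u$ and $\mathbf x(0)\in G_1$.

*Step* 1 (*the exit point*). Consider a point of $\partial G_1$ with $V<\kappa+2u$. No gap $g_i$ with $i\ne m$ equals $p$ or $q$, since otherwise $V\ge W(g_m)+W(g_i)\ge\kappa+2u$ by (3.1). Hence $g_m=q$, and the point belongs to $\mathcal K$.

Next consider a point of $G_1$ with $V>\kappa+u$. Since $W(g_m)\le\kappa$, some $j\ne m$ has $W(g_j)>u/N$. Lemma 2.1 and $\alpha>3$ give

$$\beta|\nabla V|^2\ge c\beta N^{-2}\ge2\Delta V.$$

Thus Lemma 2.2 applies with $h=\kappa+u$, and

$$P\big(\sigma\le T,\ \mathbf x(\sigma)\notin\mathcal K\big)\le(1+C\beta NT)e^{-\beta u/2}.$$

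*Step* 2 (*the exit time*). The difference of the two centers of mass is

$$Y=\frac1{N_2}\sum_{i>m}x_i-\frac1{N_1}\sum_{i\le m}x_i=g_m+\sum_{i\ne m}k_ig_i,$$

where $k_i=i/N_1$ for $i<m$ and $k_i=(N-i)/N_2$ for $i>m$. In particular, $0\le k_i\le1$.

Put $s=(N_1^{-1}+N_2^{-1})^{1/2}\ge N^{-1/2}$. Summing (2.1) over each chain gives $\mathcal LY=-\frac\beta2s^2U'(g_m)\le0$ on $G_1$. Hence, for a standard Brownian motion $B$,

$$Y(\mathbf x(t))-Y(\mathbf x(0))\le sB(t),\qquad t<\sigma.$$

On $G_1$ we also have $g_m>q$ and, by (2.2) and the Cauchy–Schwarz inequality,

$$\sum_{i\ne m}|g_i-a|\le C\sqrt{NV}\le C\sqrt N.$$

Using this at times $0$ and $t$, we get

$$Y(\mathbf x(t))-Y(\mathbf x(0))\ge q-b-C\sqrt N,\qquad t<\sigma.$$

The two bounds on $Y$ imply $B(t)\ge-CN$ for all $t<\sigma$. By the reflection principle,

$$P(\sigma>T)\le P\Big(\min_{t\le T}B(t)\ge-CN\Big)=P\big(|B(T)|\le CN\big)\le CNT^{-1/2}.\qquad\square$$

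In the second stage we penalize gaps outside $[p,q]$. The penalty vanishes on $\mathcal K$, and the forces cannot increase it while all gaps are in $I$. The noise increases it at rate at most $CN$, which we offset by adding a small multiple of $V$.

PROPOSITION 3.3. *Let $0<\gamma<\alpha-2\tilde\nu-2$. Then $P(\tau>1)\le C\varepsilon^\gamma$ for every starting point $\mathbf x(0)\in\mathcal K$.*

PROOF. We may assume $\mathbf x(0)\notin\mathcal M(\varepsilon^{\tilde\nu})$. Let $\zeta$ be the exit time from the open set

$$G_2=\{b_0<g_i<b_2\text{ for all }i\}\setminus\mathcal M(\varepsilon^{\tilde\nu})\subset\Omega.$$

The function $\phi(g)=\operatorname{dist}(g,[p,q])^3$ is convex and $C^2$, and $\phi'(a)=0$. Define

$$\Phi=\sum_{i=1}^{N-1}\phi(g_i),\qquad F=\Phi+\varepsilon^\gamma V\ge0.$$

Both $\phi'$ and $U'$ are nondecreasing on $I$. Therefore, on $G_2$,

$$\nabla\Phi\cdot\nabla V=\sum_{i=1}^N\{\phi'(g_{i-1})-\phi'(g_i)\}\{U'(g_{i-1})-U'(g_i)\}\ge0,$$

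and so $\mathcal L\Phi\le\frac12\Delta\Phi\le CN$.

Every point of $G_2$ has a gap $g_j\in I$ with $|g_j-a|>\varepsilon^{\tilde\nu}$. By Lemma 2.1,

$$\mathcal LV=\tfrac12\Delta V-\tfrac\beta2|\nabla V|^2\le CN-c\beta\varepsilon^{2\tilde\nu}N^{-1}.$$

Since $\gamma-\alpha+2\tilde\nu+1<-1$, it follows that

$$\mathcal LF\le C\varepsilon^{-1}-c\,\varepsilon^{\gamma-\alpha+2\tilde\nu+1}\le-1\qquad\text{on }G_2.$$

As $\Phi=0$ on $\mathcal K$, inequality (2.3) yields

$$E\big[F(\mathbf x(\zeta\wedge1))+(\zeta\wedge1)\big]\le F(\mathbf x(0))\le(\kappa+2u)\,\varepsilon^\gamma.$$

If $\tau>1$, then either $\zeta\ge1$, or $\zeta<1$ and some gap of $\mathbf x(\zeta)$ equals $b_0$ or $b_2$. In both cases the nonnegative random variable inside the expectation is at least $\min\{1,\phi(b_0),\phi(b_2)\}>0$. Markov's inequality gives the claim. □

PROOF OF THEOREM 3.1. Fix $\gamma\in(0,\alpha-2\tilde\nu-2)$. By the two propositions and the strong Markov property at $\sigma$,

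$$P(\tau>T+1)\le(1+C\beta NT)e^{-\beta u/2}+CNT^{-1/2}+C\varepsilon^\gamma.$$

For $T=\varepsilon^{-2-\delta}-1$, all three terms tend to zero. By (1.2), the time $\varepsilon^{-2-\delta}$ corresponds to the macroscopic time $\varepsilon^{1-\delta}$. □

In [5], the persistence of the merged chain is deduced from Theorem 3.4 of [4]. It also follows directly from Lemma 2.2.

COROLLARY 3.4. *In the setting of Theorem* 3.1, *suppose that $0<\nu<\tilde\nu-1/2$. Then, for all $\delta,t_0>0$,*

$$\lim_{\varepsilon\downarrow0}P\big(\mathbf x^{(\varepsilon)}(t)\in\mathcal M(\varepsilon^\nu)\text{ for all }t\in[\varepsilon^{1-\delta},t_0]\big)=1.$$

PROOF. By Theorem 3.1 and the strong Markov property at $\tau$, it suffices to consider the process started in $\mathcal M(\varepsilon^{\tilde\nu})$. Let $G$ be the interior of $\mathcal M(\varepsilon^\nu)$. By (2.2), there is $h=c\varepsilon^{2\nu}$ such that $V\ge2h$ on $\partial G$. Initially $V\le CN\varepsilon^{2\tilde\nu}\le h$.

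On $G\cap\{V>h\}$, some $W(g_j)$ exceeds $h/N$. Since $\alpha>2\tilde\nu+2>2\nu+3$, Lemma 2.1 gives $\beta|\nabla V|^2\ge c\beta hN^{-2}\ge2\Delta V$ there. By Lemma 2.2, the probability of leaving $G$ by time $T=\varepsilon^{-3}t_0$ is at most $(1+C\beta NT)e^{-\beta h/2}$. This bound tends to zero and does not depend on the starting point. □
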